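\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\adapt}{\mathrm{ADAPT}}
\newcommand{\nonadpt}{\mathrm{NON\_ADAPT}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Direct}{\mathrm{Direct}}
\newcommand{\Jump}{\mathrm{Jump}}
\newcommand{\Defer}{\mathrm{Defer}}
\newcommand{\Restart}{\mathrm{Restart}}

\title{Stochastic Graph Exploration with a Little Extra Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

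\begin{document}
\maketitle

\begin{abstract}
In \emph{stochastic graph exploration} [Anagnostopoulos, Cohen, Leonardi, and \L\k{a}cki, 2019], a policy grows a tree from a root, learns the random cost of each edge by paying it, and collects vertex rewards until its budget runs out. On a star this is the stochastic knapsack problem. On general graphs, the best known algorithm loses a logarithmic factor in the reward and also needs a logarithmically larger budget.

We determine how much extra budget a constant approximation requires. For every fixed $\eps>0$, we give a polynomial-time constant approximation on all graphs with $1+\eps$ times the budget. With the exact budget, every constant approximation is NP-hard, even on trees.

We also find the exact threshold for non-adaptive policies. With $2+\eps$ times the budget, a list of edges computed in polynomial time earns a constant fraction of the adaptive optimum. With exactly twice the budget, there are trees on which no list does.
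\end{abstract}

\section{Introduction}

\paragraph{Exploration with Uncertain Costs.}
Consider a crew that has one day to reopen roads after a storm. It can work on any road that touches the area already connected to its depot, and it gains a reward for each village that it reconnects. The time needed to clear a road is known only in distribution. Which roads should the crew clear? Can it fix their order in the morning? How much does a little overtime change the answer?

Anagnostopoulos, Cohen, Leonardi, and \L\k{a}cki~\cite{ACLL} formalized this task as \emph{stochastic graph exploration}. When the graph is a star, it is the stochastic knapsack problem of Dean, Goemans, and Vondr\'ak~\cite{DGV}, where a fixed order earns a constant fraction of the adaptive optimum. Depth changes the problem. A large reward may sit at the end of a long path that fits in the budget with exponentially small probability, and such rewards may account for almost all of the optimum. Expected costs then say little about which edges are worth trying.

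\paragraph{Budget Augmentation.}
Indeed, the adaptivity gap is $\Omega(n)$ already on $n$-vertex trees~\cite{ACLL}. For this reason, \cite{ACLL} give the algorithm a larger budget than the optimum. With a budget larger by a factor $O(\log nR)$, where $R$ is the maximum reward, they obtain an $O(1)$-approximation on trees and an $O(\log nR)$-approximation on general graphs. Cohen~\cite{Cohen} took up the problem of making the augmentation constant, and achieved this for restricted families of instances. To our knowledge, it has remained open whether general instances admit a constant approximation with any constant augmentation, and whether an adaptive algorithm needs augmentation at all. We settle both questions.

\subsection{Our Model}

We work in the model of~\cite{ACLL}. The graph is undirected, rewards are non-negative, and edge costs are independent with explicitly given finite supports. An \emph{adaptive} policy chooses each edge after seeing the earlier costs. A \emph{non-adaptive} policy follows a list fixed in advance. The benchmark is always the best adaptive policy with budget $1$, and our policy has budget $\beta\ge1$.

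\subsection{Our Results}

Table~\ref{tab:results} shows, for every $\beta$, whether a constant approximation is possible.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Budget & Efficient adaptive policies & Non-adaptive policies\\
\midrule
$\beta=1$ & no constant (Theorem~\ref{thm:hard}) & $\Omega(n)$ \cite{ACLL}\\
$1<\beta<2$ & $O(1)$ (Theorem~\ref{thm:adaptive}) & $\Omega(n)$ (Proposition~\ref{prop:warm})\\
$\beta=2$ & $O(1)$ (Theorem~\ref{thm:adaptive}) & $\Omega(\log n)$ (Theorem~\ref{thm:two})\\
$\beta>2$ & $O(1)$ & $O(1)$ (Theorem~\ref{thm:list})\\
\bottomrule
\end{tabular}
\caption{Approximation ratios for fixed $\beta$. The upper bounds hold on all graphs, in polynomial time. The lower bounds hold on trees, and those in the last column are unconditional.}
\label{tab:results}
\end{table}

\paragraph{Any Extra Budget Suffices.}
Our main result is a $(2/\eps)^{O(1/\eps)}$-approximation with budget $1+\eps$. Its running time is polynomial in the input size and $1/\eps$.

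\paragraph{Some Extra Budget Is Necessary.}
With budget $1$, the optimal value is NP-hard to approximate within any constant, and quasi-NP-hard to approximate within $2^{\log^{1-\xi}n}$ for every $\xi>0$.

\paragraph{The Threshold for Lists Is Two.}
With budget $2+\eps$ we compute a non-adaptive $O(\eps^{-5})$-approximation. This replaces both logarithmic factors of~\cite{ACLL} by constants. It also gives a constant approximation for their \emph{minesweeper} problem on general graphs, where they obtained $O(\log nR)$.

\subsection{Our Techniques}

\paragraph{Lower Bounds.}
We pair small costs on geometrically increasing scales with costs close to the whole budget. A failed attempt at one scale then rules out the rewards of that scale and all smaller ones, and leaves the larger scales available. Constructions of this kind separate classes of policies in~\cite{ACLL} and in the work of Barak et al.~\cite{Pandora} on knapsack with costs. We use one to encode a coverage function, with a separate scale for each element. We then nest the scales, so that the gap multiplies under composition.

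\paragraph{Upper Bounds.}
First, we apply an exponential change of measure to the small costs. This replaces them by a deterministic cost and a probability of failure. Unlikely runs of small costs turn into products of survival probabilities, and only a bounded number of large costs, which we call \emph{jumps}, remain to be handled. A single tilting parameter suffices, because the extra budget rewards larger parameters exponentially.

Second, we show that between jumps a good policy essentially follows one path, together with a short forest hanging from it. The forest may be explored on the way, or kept in reserve until a jump occurs.

Third, we find the path by dynamic programming. We cannot lose a constant factor on each piece of the path, since such losses would compound. We also cannot count a reward twice. We therefore construct polynomially many orders of the vertices such that, in one of them, a good solution collects its rewards from consecutive disjoint intervals. The path is optimized exactly, and only the work inside each interval is approximated.

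\subsection{Related Work}

\paragraph{Stochastic knapsack and its extensions.}
Stochastic knapsack admits constant approximations with the exact budget~\cite{DGV}; see~\cite{BT} for recent bounds. It admits a $(1+\eps)$-approximation with budget $1+\eps$~\cite{BGK}. Constant approximations are also known for correlated rewards and for Markovian bandits~\cite{GKMR,Ma}. For graph exploration, \cite{ACLL} obtain constant guarantees with budget $1+\eps$ when every cost is at most a logarithmic fraction of the budget. We do not restrict the costs.

\paragraph{Orienteering.}
We use rooted orienteering as a black box~\cite{Blum,FS}. Our structural lemmas also adapt two ideas of Blum et al.~\cite{Blum}: a solution with large excess can be shortcut, and the non-monotone part of a path can be charged to its excess. Here they must handle trees, random jumps, and a separate budget constraint.

\paragraph{Other tools.}
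Reducing exploration to a memoryless failure process is the approach of~\cite{ACLL}. Our reduction instead uses Cram\'er's change of measure~\cite{DZ}, and separates small and large outcomes as in~\cite{KRT}. The resampling identity in Lemma~\ref{lem:window} is standard in Stein's method. Amplifying hardness by composing an instance with itself is classical; see, e.g.,~\cite{KMR}.

\section{Model: The Stochastic Graph Exploration Problem}

An instance $I$ consists of an undirected graph $G=(V,E)$ with $n$ vertices, a root $s$, rewards $r(v)\ge0$, and independent costs $X_e\ge0$. Each cost distribution is given as a finite list of rational values and probabilities. Let $p_{\min}$ be the smallest positive probability in the input. For a vertex set or a subgraph, $r(\cdot)$ is the total reward of its vertices.

Initially only $s$ is explored, and its reward (which may be zero) is collected. In each step a policy either stops or \emph{probes} an edge from an explored vertex to an unexplored vertex $v$. It observes and pays the cost of this edge. If the total paid exceeds the budget, the process ends. Otherwise $v$ becomes explored and $r(v)$ is collected. Rewards already collected are never lost. We write $\adapt(I,\beta)$ and $\nonadpt(I,\beta)$ for the optimal expected rewards with budget $\beta$. Randomization increases neither quantity.

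Our algorithms produce walks, which may repeat edges. The following notion allows this.

\begin{definition}[Plan]
A \emph{plan} from $v$ is a finite decision tree that maintains a set of visited vertices, initially $\{v\}$. Each step \emph{calls} an edge with at least one visited endpoint, is charged a fresh independent sample of its cost, and visits both endpoints. The reward of a vertex is collected at its first visit, provided that the total charge is within the budget.
\end{definition}

A policy can execute a plan from $s$. If a called edge has an unvisited endpoint, then it has not been called before, and the policy probes it. Otherwise the policy draws the sample privately and pays nothing. The policy never pays more than the plan is charged.

\section{Roadmap}

Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:upper}, which can be read independently, gives both algorithms. Section~\ref{sec:mine} applies them to the minesweeper problem. We do not optimize constants.

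\section{Lower Bounds on the Required Budget}
\label{sec:lower}

\subsection{Non-Adaptive Policies Need More Than Twice the Budget}

\begin{theorem}\label{thm:two}
There are arbitrarily large trees with $\adapt(I,1)/\nonadpt(I,2)=\Omega(\log n)$.
\end{theorem}

\subsubsection{Warm-Up: Budget Below Two}

\begin{proposition}\label{prop:warm}
There are arbitrarily large trees with $\adapt(I,1)/\nonadpt(I,\beta)=\Omega(n)$ for all $\beta\in[1,2)$.
\end{proposition}

\begin{proof}
Take a path $s=v_0,v_1,\dots,v_N$. Its $i$th edge costs $0$ with probability $2^{-i}$ and $1$ otherwise. Let $z_i=\prod_{h\le i}2^{-h}$. For $i\ge1$, attach to $v_i$ a leaf of reward $1/z_{i-1}$, by an edge that costs $0$ or $3$ with equal probability. All other rewards are zero.

An adaptive policy follows the path until it first pays $1$, and then tries the leaf at the vertex just reached. It earns $\sum_i(1-2^{-i})/2\ge N/4$.

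Suppose that the leaf at $v_i$ is the $t$th leaf in a list. To collect it, the first $t$ leaf edges must cost $0$, and at most one of the first $i$ path edges may cost $1$. This has probability at most
\[
2^{-t}z_i\Bigl(1+\sum_{h=1}^i2^h\Bigr)\le 2^{1-t}z_{i-1}.
\]
Hence the list earns at most $\sum_{t\ge1}2^{1-t}=2$.
\end{proof}

\subsubsection{Main Lower Bound: Budget Exactly Two}

With budget $2$, a list can afford two expensive path edges. We arrange that it can then rarely use what is left.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For $i\in[N]$ and $j\in[N+1]$, let
\[
a_{i,j}=4^{(i-1)(N+1)+j-N(N+1)-1},\qquad y_i=a_{i,N+1}.
\]
Then $y_i\le1/4$, and $a_{i,1}=4y_{i-1}$ for $i\ge2$. Take a path $s=v_0,\dots,v_N$ whose $i$th edge costs $0$ or $1-y_i$ with equal probability. For $i\ge1$, attach $N$ legs of two edges each to $v_i$. In leg $j$, the first edge costs $0$ with probability $1/N$ and $a_{i,j}$ otherwise. The second edge costs $y_i-a_{i,j}/2$ or $3$ with equal probability, and leads to a leaf of reward $2^i/i$. All other rewards are zero, and $n=\Theta(N^2)$.

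An adaptive policy follows the path until its first positive cost. With probability $2^{-i}$ this leaves it at $v_i$ with remaining budget $y_i$. It probes the first edges of the legs at $v_i$ in order until one costs $0$, and then completes that leg. Since $\sum_{j'<j}a_{i,j'}\le a_{i,j}/2$, it collects a leaf with probability at least $(1-1/\ee)/2$. Its expected reward is $\Omega(\sum_i1/i)=\Omega(\log N)$.

Now suppose that the leaf of leg $j$ at $v_i$ is the $t$th leaf in a list. To collect it, the first $t$ leaf edges must avoid cost $3$, and at most two of the first $i$ path edges may have positive cost. If exactly two do, they cost at least $2-y_i-y_{i-1}$. In that case the first edge of the leg must cost $0$, as otherwise the total is at least $2-y_{i-1}+a_{i,j}/2>2$. The leaf is therefore collected with probability at most
\[
2^{-t}\,2^{-i}\bigl(1+i+i^2/N\bigr)\le 3i\,2^{-i-t}.
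\]
The list earns at most $\sum_{t\ge1}3\cdot2^{-t}=3$.
\end{proof}

\subsection{Hardness with the Exact Budget}

\begin{theorem}\label{thm:hard}
Consider trees with rewards in $\{0,1\}$ and at most two possible costs per edge. It is NP-hard to approximate $\adapt(I,1)$ within any constant. For every fixed $\xi\in(0,1)$, no polynomial-time algorithm approximates it within $2^{\log^{1-\xi}n}$, unless NP has quasi-polynomial-time algorithms. The same bounds hold for algorithms that execute a policy, unless NP has randomized algorithms with the respective running times.
\end{theorem}

We reduce from the gap version of three-dimensional matching. By a theorem of Petrank~\cite{Petrank}, there is a constant $\kappa>0$ for which the following is NP-hard. Given $M$ triples on a universe of $3u$ elements, distinguish the \emph{yes} case, in which there are $u$ disjoint triples, from the \emph{no} case, in which every disjoint family has at most $(1-\kappa)u$ triples. We may assume that $M\ge u$ and that $u$ exceeds any given constant.

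In the no case, any $j$ triples cover at most $3j-(j-(1-\kappa)u)^+$ elements. Indeed, each triple outside a maximal disjoint subfamily adds at most two new elements. Writing $x=j/u$, we get
\begin{equation}\label{eq:cover}
\begin{gathered}
(1-1/u)^j\cdot(\text{number of covered elements})\le3u\theta,\\
\text{where}\quad\theta:=\max_{x\ge0}\ \ee^{-x}\Bigl(x-\frac{(x-1+\kappa)^+}{3}\Bigr)<\frac1\ee.
\end{gathered}
\end{equation}
The last inequality is strict because $x\ee^{-x}$ equals $1/\ee$ only at $x=1$.

\paragraph{The construction.}
There are $uM$ \emph{rounds}. A \emph{slot} is a pair (round, element), and the $K=3u^2M$ slots are ordered lexicographically. Let $\Gamma=3uM^2$ and $\eta=\Gamma^{-2}$. For a depth parameter $d$, we use the budget $B=2^{K^d}$; dividing all costs by $B$ normalizes it.

A \emph{gadget} is a tree of depth two. Its root has one \emph{set edge} for each triple. A set edge costs $0$ with probability $1-1/u$ and $B+1$ otherwise. Below the set edge of a triple there is one edge, called a \emph{gate}, for each slot whose element belongs to the triple. Thus a gadget has $\Gamma$ gates. We start with one gadget at $s$, and attach a new gadget below every gate until there are $d$ levels.

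The \emph{address} of a gate is the sequence of slots of the gates on its root path, including itself. Number the sequences of $d$ slots from $1$ to $K^d$ in lexicographic order. The \emph{rank} of a gate is the largest number of a sequence that extends its address. A gate of rank $\rho$ is \emph{open}, and costs $0$, with probability $\eta$. Otherwise it is \emph{closed}, and costs $2^\rho$. Below each level-$d$ gate of rank $\rho$ we attach an edge of cost $B-2^\rho+1$, leading to a leaf of reward $1$ and rank $\rho$. All other rewards are zero.

Once a closed gate of rank $\rho$ has been probed, no further leaf of rank at most $\rho$ can be collected.

\begin{lemma}\label{lem:yes}
In the yes case, the optimum is at least $Y^d$, where $Y=(1-1/u)^u\,\eta\,(K-1)$.
\end{lemma}

\begin{proof}
In the current gadget, probe the set edges of $u$ disjoint triples. This exposes one gate for each slot. Probe these gates in slot order until one is open, and continue below it. Each level succeeds with probability $(1-1/u)^u(1-(1-\eta)^K)\ge Y$, since $\eta K^2\le1$. Suppose that all levels succeed, and that the last gate has rank $\rho$. The closed gates that were probed have distinct ranks smaller than $\rho$. They cost at most $2^\rho-1$ in total, so the leaf edge fits.
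\end{proof}

\begin{lemma}\label{lem:no}
In the no case, the optimum is at most $Z^d$, where $Z=\eta\,(\theta K+3uM+1)$.
\end{lemma}

\begin{proof}
We show by induction that a subtree with $h$ levels of gadgets, explored on its own with budget $B$, has optimum at most $Z^h$. For $h=0$ it contains a single leaf.

Let $h\ge1$, fix a deterministic policy, and consider the top gadget. Call a probe of one of its gates \emph{useful} if no closed gate of this gadget with the same or a later slot was probed before. Reward below a gate can be collected only if its probe is useful and it is open. Given this event and the history, the expected reward below the gate is at most $Z^{h-1}$, because a policy for that subtree can simulate all other edges privately. It remains to bound the expected number of useful probes by $\theta K+3uM+1$.

Sample all costs in advance. Some top gate is open with probability at most $\Gamma\eta$, and this event contributes at most $\Gamma^2\eta=1$. Otherwise, condition on all costs except those of the top set edges. The policy now follows a fixed sequence of probes, which is cut short if a top set edge costs $B+1$. In this sequence the slots of useful probes strictly increase, so the rounds do not interleave.

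For at most $M$ rounds, a top set edge is probed between the first and last useful probes of the round. Each such round contributes at most $3u$. In any other round, all useful probes follow the same $j$ top set edges, and correspond to distinct elements of those $j$ triples. They are reached with probability $(1-1/u)^j$. By~\eqref{eq:cover}, the round contributes at most $3u\theta$. Summing over the rounds proves the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Since $3uM=K/u$, the ratio $Y/Z$ tends to $1/(\ee\theta)>1$ as $u$ grows. Thus the two cases differ by a factor $2^{\Omega(d)}$. We have $\Gamma^d\le n\le\Gamma^{O(d)}$, and the costs have $O(K^d)=O(n)$ bits. A large constant $d$ proves the first claim. For the second, take $d=\lceil(\log\Gamma)^{2/\xi}\rceil$. Then $n$ is quasi-polynomial in $\Gamma$, and $\log^{1-\xi}n=o(d)$.

Finally, the total reward is at most $n$, and $Y^d\ge\eta^d\ge n^{-2}$. Hence polynomially many simulated runs of an approximately optimal policy distinguish the two cases with high probability.
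\end{proof}

\section{Constant Approximations on General Graphs}
\label{sec:upper}

\begin{theorem}\label{thm:adaptive}
For every $\eps\in(0,1]$, there is an adaptive policy with budget $1+\eps$ and expected reward at least $(2/\eps)^{-O(1/\eps)}\adapt(I,1)$. It can be computed and executed in time polynomial in the input size and $1/\eps$.
\end{theorem}

\begin{theorem}\label{thm:list}
For every $\eps\in(0,1]$, there is a non-adaptive policy with budget $2+\eps$ and expected reward $\Omega(\eps^5)\adapt(I,1)$. It can be computed in time polynomial in the input size and $1/\eps$.
\end{theorem}

We prove the theorems together, and rescale $\eps$ at the end. Assume that $1/\eps\ge4$ is an integer. Set $\delta=\eps$ for Theorem~\ref{thm:adaptive} and $\delta=1$ for Theorem~\ref{thm:list}, and let
\[
k=1/\delta-1,\qquad \gamma=\eps\delta.
\]
All constants hidden by $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

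\subsection{Replacing Small Costs by Failures}

Call a value of $X_e$ \emph{low} if it is at most $\delta$ or is the smallest value of $X_e$. Call it \emph{high} otherwise. Either all low values of $X_e$ lie in $[0,\delta]$, or there is only one. For $\lambda\ge0$, let $\nu_e^\lambda$ be the distribution on the low values that is proportional to $\Pr[X_e=x]\,\ee^{-\lambda x}$, and let $\mu_e(\lambda)$ be its mean. Define $q_e(\lambda)=\E[\ee^{\lambda(\mu_e(\lambda)-X_e)}\ind{X_e\text{ is low}}]$. Then, for every low $x$,
\begin{equation}\label{eq:tilt}
q_e(\lambda)\,\nu_e^\lambda(x)=\Pr[X_e=x]\;\ee^{\lambda(\mu_e(\lambda)-x)}.
\end{equation}
The smallest value alone contributes at least $p_{\min}$ to $q_e(\lambda)$. Also, \eqref{eq:tilt} and Jensen's inequality give $q_e(\lambda)\le\Pr[X_e\text{ is low}]$.

\begin{definition}[Surrogate Instance]
The instance $I_\lambda$ has the same graph and rewards as $I$. For each edge, choose a multiple $m_e$ of $\gamma/n$ and a multiple $w_e$ of $1/n$ with
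\[
0\le m_e-\mu_e(\lambda)\le2\gamma/n,\qquad 0\le w_e-\ln(1/q_e(\lambda))\le2/n.
\]
The edge has three kinds of outcomes.
\begin{itemize}[itemsep=0pt]
\item The \emph{default} outcome has cost $m_e$ and probability $\ee^{-w_e}$.
\item Each high value of $X_e$ becomes a \emph{jump} with the same probability. Its cost is rounded up, by at most $2\gamma/n$, to a multiple of $\gamma/n$ that is at least $m_e$.
\item With the remaining probability the edge \emph{fails}, and its cost is infinite.
\end{itemize}
We call $w_e$ the \emph{hazard} of $e$, and write $p_e(x)$ for the probability of a jump of cost $x$.
\end{definition}

All hazards are at most $w_{\max}:=\ln(1/p_{\min})+2$. Let $\opt_j^\lambda(S,c)$ be the optimal expected reward in $I_\lambda$ when the set $S$ is initially explored, the budget is $c$, and the $(j+1)$st jump counts as a failure. This value includes $r(S)$. We set it to $0$ if $c<0$ or $j<0$. Finally, let $\Lambda$ be the set of multiples of $\eps/2$ in $[0,\,n\ln(1/p_{\min})/\eps]$.

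\begin{lemma}\label{lem:to}
$\displaystyle \adapt(I,1)\le\ee^2\sum_{\lambda\in\Lambda}\ee^{-\eps\lambda}\,\opt_k^\lambda(\{s\},1+4\eps)$.
\end{lemma}

\begin{proof}
Fix an optimal deterministic policy for $I$. Its value is $\sum_h\Pr[h]\,r(h)$, where $h$ ranges over its histories of total cost at most $1$, and $r(h)$ is the reward of the vertex explored last. Each such history has at most $k$ high outcomes. Let $Y_h\le1$ be the sum of its low outcomes, and let $M_h(\lambda)$ be the sum of $\mu_e(\lambda)$ over the edges with these outcomes.

As $\lambda\to\infty$, each $\mu_e(\lambda)$ tends to the smallest value of $X_e$. So there is a smallest multiple $\lambda_h\ge0$ of $\eps/2$ with $M_h(\lambda_h)\le Y_h+2\eps$. Since $\delta\le1$, we have $\mu_e'(\lambda)=-\mathrm{Var}(\nu_e^\lambda)\ge-\mu_e(\lambda)$. If $\lambda_h>0$, it follows that
\[
M_h(\lambda_h)\ge(1-\eps/2)\,M_h(\lambda_h-\eps/2)\ge(1-\eps/2)(Y_h+2\eps)\ge Y_h+\eps.
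\]
In all cases, therefore,
\[
P_h:=\Pr[h]\,\ee^{\lambda_h(M_h(\lambda_h)-Y_h)}\ge\Pr[h]\,\ee^{\eps\lambda_h}.
\]
By~\eqref{eq:tilt}, $P_h$ is a product of probabilities, so $P_h\le1$. As $\Pr[h]\ge p_{\min}^n$, we get $\lambda_h\in\Lambda$.

Run the policy on $I_\lambda$ as follows. After a default outcome, report to it a sample from $\nu_e^\lambda$. After a jump, report the underlying high value. A history $h$ with $\lambda_h=\lambda$ is reached with probability at least $\ee^{-2}P_h$, at a surrogate cost of at most $1+2\eps+2\gamma\le1+4\eps$. Hence
\[
\opt_k^\lambda(\{s\},1+4\eps)\ge\ee^{\eps\lambda-2}\sum_{h:\lambda_h=\lambda}\Pr[h]\,r(h).
\]
Rearranging and summing over $\lambda$ proves the lemma.
\end{proof}

To return to the original instance, we need the following estimate. Its additive $\delta$ is the source of the threshold $2$ in Theorem~\ref{thm:list}.

\begin{lemma}\label{lem:window}
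Let $Z=\sum_iZ_i$ be a finite sum of independent non-negative random variables, each supported in an interval of length $\delta$. Let $M=\E Z$ and $\lambda\ge0$. Then
\[
\Psi:=\E\bigl[\ee^{\lambda(Z-M)}\ind{Z\le M+\delta}\bigr]\ge\frac1{1+(\lambda+1/\delta)(M+\delta)}.
\]
\end{lemma}

\begin{proof}
Let $D=\E(Z-M)^+=\E(M-Z)^+$. Let $Z_i'$ be an independent copy of $Z_i$, and let $Z^{(i)}=Z-Z_i+Z_i'$. Then $D=\sum_i\E[(Z_i-Z_i')\ind{Z>M}]$. By symmetry, the event that both $Z$ and $Z^{(i)}$ exceed $M$ contributes zero to the $i$th term. Hence
\[
D=\sum_i\E\bigl[(Z_i-Z_i')\ind{Z^{(i)}\le M<Z}\bigr]\le\sum_i\E\bigl[Z_i\ind{M<Z\le M+\delta}\bigr]\le(M+\delta)\Psi.
\]
On the other hand, $\ee^{\lambda(Z-M)}\ge1-\lambda(M-Z)^+$ and $\Pr[Z>M+\delta]\le D/\delta$. Thus $\Psi\ge1-(\lambda+1/\delta)D$. The two bounds give the claim.
\end{proof}

\begin{lemma}\label{lem:from}
A plan from $s$ that earns $U$ in $I_\lambda$ with budget $b$ yields a policy for $I$ with budget $b+\delta$ that earns at least $U/\bigl(1+(\lambda+1/\delta)(b+\delta)\bigr)$.
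\end{lemma}

\begin{proof}
Execute the plan on $I$. Report each low value as the default outcome, and each high value as its jump. Fix a history of the plan with surrogate cost at most $b$. Let $Z$ be a sum of independent samples from $\nu_e^\lambda$, one for each default call in this history. Its mean $M$ is at most $b$.

Consider the event that the execution follows this history and that its low values sum to at most $M+\delta$. On this event the true cost is at most $b+\delta$, since all costs were rounded up. By~\eqref{eq:tilt}, the probability of the event is the product of the jump probabilities, the numbers $q_e(\lambda)$ of the default calls, and $\Psi$. Since $q_e(\lambda)\ge\ee^{-w_e}$, this is at least $\Psi$ times the probability of the history in $I_\lambda$. Apply Lemma~\ref{lem:window}, and sum over the histories, each weighted by the reward collected in its last step.
\end{proof}

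\subsection{From Trees to Paths}

We now fix a surrogate instance and drop $\lambda$ from the notation. Budgets $c$ are multiples of $\gamma/n$ in $[0,2]$. For a walk or a forest, $m(\cdot)$ and $w(\cdot)$ denote sums over its edges. Its \emph{length} is
\[
\ell(\cdot)=w(\cdot)+m(\cdot)/\gamma,
\]
which is a multiple of $1/n$.

A forest $F$ \emph{hangs from} $S$ if $S\subseteq V(F)$ and each component contains exactly one vertex of $S$. A \emph{fringe} of $S$ is a forest of length at most $1$ that hangs from $S$. Let $\Phi(S)$ be the largest reward of a fringe of $S$.

\begin{lemma}\label{lem:basic}
The functions $\Phi(S)$ and $\opt_j(S,c)$ are monotone and subadditive in $S$. If $F$ hangs from $S$, then
\begin{equation}\label{eq:extend}
\ee^{-w(F)}\,\opt_j\bigl(V(F),c-m(F)\bigr)\le\opt_j(S,c).
\end{equation}
\end{lemma}

\begin{proof}
A fringe of $S$ becomes a fringe of a larger set if we add the missing vertices and delete the parent edge of each new root. A fringe of $S\cup S'$ splits by components into fringes of $S$ and $S'\setminus S$. This proves the claims for $\Phi$.

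A policy starting from a larger set can simulate one starting from a smaller set, by privately sampling the probes that it does not need. For subadditivity, assign each probe of a policy for $S\cup S'$ to $S$ or to $S'\setminus S$, according to the initial vertex from which it descends. A policy for either part performs the probes assigned to that part and samples the others. Together they collect at least the original reward in expectation. For~\eqref{eq:extend}, probe $F$, and continue optimally if all outcomes are defaults.
\end{proof}

For a path $P=(v_0,\dots,v_L)$ with edges $e_1,\dots,e_L$, let $P[a,b]$ be its subpath from $v_a$ to $v_b$. Write
\[
\sigma_i=\ee^{-w(P[0,i])},\qquad c_i=c-m(P[0,i-1]).
\]
Thus $c_i$ is the budget left when $e_i$ is probed after $i-1$ defaults. Define
\begin{align*}
\Direct(P)&=\max_{F}\ \sum_{i=0}^L\sigma_i\,r(F_i),\\
\Jump_j(P,c)&=\sum_{i=1}^L\sigma_{i-1}\sum_{x\le c_i}p_{e_i}(x)\,\opt_{j-1}\bigl(\{v_0,\dots,v_i\},c_i-x\bigr).
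\end{align*}
Here $F$ ranges over the fringes of $V(P)$, and $F_i$ is the component that contains $v_i$.

\begin{lemma}\label{lem:structure}
Let $S\neq\emptyset$, and let $P$ range over paths that start in $S$ and have $m(P)\le c$. Then
\begin{align}
\opt_0(S,c)&\le O(1/\gamma)\Bigl(\Phi(S)+\max_P\Direct(P)\Bigr),\label{eq:zero}\\
\opt_j(S,c)&\le O(1)\Bigl(\opt_{j-1}(S,c)+\max_P\Jump_j(P,c)\Bigr)\qquad(j\ge1).\label{eq:step}
\end{align}
\end{lemma}

\begin{proof}
Fix $j\ge0$ and an optimal deterministic policy. List the edges $f_1,\dots,f_L$ that it probes while all outcomes are defaults and their total cost is at most $c$. A further probe at that point cannot succeed, because a jump costs at least as much as the default. Let $u_i$ be the vertex reached by $f_i$. Let $T_i$ be the forest hanging from $S$ with edges $f_1,\dots,f_i$. A \emph{root path} is a path in this forest that starts in $S$. The \emph{excess} of $T_i$ is $w(T_i)$ minus the largest hazard of a root path in $T_i$.

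Let $t$ be the first index with excess greater than $3$, or $t=L+1$ if there is none. Conditioning on the first outcome that is not a default gives
\begin{equation}\label{eq:three}
\opt_j(S,c)\le A+\sum_{i\le\min(t,L)}G_i+\ee^{-w(T_t)}\opt_j\bigl(V(T_t),c-m(T_t)\bigr).
\end{equation}
The last term is absent if $t=L+1$, and
\[
A=r(S)+\sum_{i<t}\ee^{-w(T_i)}r(u_i),\qquad
G_i=\ee^{-w(T_{i-1})}\sum_xp_{f_i}(x)\,\opt_{j-1}\bigl(V(T_i),c-m(T_{i-1})-x\bigr).
\]

\emph{The last term.}
Contract $S$ in $T_t$, and number the leaves $1,\dots,q$ in depth-first order. Let $T_{\le h}$ and $T_{\ge h}$ be the unions of the root paths to the leaves numbered at most $h$ and at least $h$. Let $a_h=w(T_t)-w(T_{\le h})$ and $b_h=w(T_t)-w(T_{\ge h})$. The two subtrees cover $T_t$ and intersect in one root path, so $a_h+b_h>3$. Also $b_1=a_q=0$. The first $h$ with $a_h\le3/2$ therefore satisfies $h\ge2$, $a_{h-1}>3/2$ and $b_h>3/2$. The subtrees $T_{\le h-1}$ and $T_{\ge h}$ still cover $T_t$. By subadditivity and~\eqref{eq:extend}, the last term of~\eqref{eq:three} is at most $2\ee^{-3/2}\opt_j(S,c)\le\opt_j(S,c)/2$. Hence
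\[
\opt_j(S,c)\le2A+2\sum_{i\le\min(t,L)}G_i.
\]
Let $P^*$ be a root path of largest hazard in $T_{t-1}$. The other edges of $T_{t-1}$ have total hazard at most $3$.

\emph{The case $j=0$.}
Here every $G_i$ is zero. Contract $S\cup V(P^*)$ in $T_{t-1}$ to a vertex $o$. The result is a tree of length at most $3+2/\gamma$. Traverse a depth-first tour of it at unit speed, and group the vertex visits by unit intervals of time. This covers the vertices by $O(1/\gamma)$ subtrees of length at most $1$.

Each vertex is discounted in $A$ by at least the hazard of its root path. A subtree that contains $o$ corresponds to a fringe of $S\cup V(P^*)$, so its vertices contribute at most $\Phi(S)+\Direct(P^*)$ to $A$. For any other subtree, let $P$ be the root path to its top vertex. The subtree is a component of a fringe of $V(P)$, so it contributes at most $\Direct(P)$. This proves~\eqref{eq:zero}.

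\emph{The case $j\ge1$.}
We have $A\le\opt_0(S,c)\le\opt_{j-1}(S,c)$. A jump on $f_i$ has probability at most $1-\ee^{-w_{f_i}}$ and costs at least $m_{f_i}$. So~\eqref{eq:extend} gives $G_i\le(\ee^{w_{f_i}}-1)\opt_{j-1}(S,c)$. The edges of $T_{t-1}$ outside $P^*$ thus contribute at most $\ee^3\opt_{j-1}(S,c)$ in total.

The remaining edges lie on $P^*$ or on the root path to $u_t$. Let $P$ be either path, and suppose that $f_i$ is its $h$th edge. Deleting the edges of $P[0,h]$ from $T_i$ leaves a forest that hangs from $S\cup\{v_0,\dots,v_h\}$. By~\eqref{eq:extend} and subadditivity,
\[
G_i\le\sigma_{h-1}\sum_{x\le c_h}p_{f_i}(x)\Bigl(\opt_{j-1}(S,c)+\opt_{j-1}\bigl(\{v_0,\dots,v_h\},c_h-x\bigr)\Bigr).
\]
Along $P$, the numbers $\sigma_{h-1}p_{f_i}(x)$ are probabilities of disjoint events. So the edges of $P$ contribute at most $\opt_{j-1}(S,c)+\Jump_j(P,c)$. This proves~\eqref{eq:step}.
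\end{proof}

\subsection{Ordering the Rewards along a Path}

We next prepare to optimize over paths without remembering which rewards have been counted. Ordering the vertices by distance does not suffice, since shorter routes may exist but exceed the budget. We instead find a part of the path that has no significant shortcut of comparable cost.

\begin{definition}[Aligned Trees]
Fix a path $P$ and a linear order $\prec$ on $V$. A family of disjoint trees $F_i\ni v_i$, $i\in J$, is \emph{aligned} if $J$ can be cut into consecutive blocks $J_1<J_2<\cdots$ with two properties. First, all vertices of the trees in one block precede, under $\prec$, all vertices of the trees in later blocks. Second, $\sum_h\ell(P[\min J_h,\max J_h])\le10$.
\end{definition}

\begin{lemma}\label{lem:order}
One can compute in polynomial time a family $\mathcal O$ of linear orders on $V$ with the following property. Let $P=(v_0,\dots,v_L)$ be a path with $m(P)\le2$, and let $\alpha_0,\dots,\alpha_L\ge0$. Then there are indices $a\le b$, a path $Q$ from $v_0$ to $v_a$, an integer $N\ge1$ and an order in $\mathcal O$ such that, with $g=\ee^{w(P[0,a])-w(Q)}$:
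\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $m(Q)\le m(P[0,a])+12\gamma$;
\item $g\sum_{i=a}^b\alpha_i\ge\frac{N\gamma}{6}\sum_{i=0}^L\alpha_i$;
\item every family of disjoint trees $F_i\ni v_i$, with indices in $[a,b]$ and total length at most $1$, can be partitioned into at most $2N$ aligned families.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Removing shortcuts.}
We maintain $a,b,N$ and a walk $Q$ from $v_0$ to $v_a$ such that
\[
m(P[a,b])\le\frac\gamma N,\qquad m(Q)\le m(P[0,a])+12\gamma\Bigl(1-\frac1N\Bigr),\qquad g\sum_{i=a}^b\alpha_i\ge\frac{N\gamma}3\sum_{i=0}^L\alpha_i.
\]
To start, group the indices by $\lfloor m(P[0,i])/\gamma\rfloor$. There are at most $3/\gamma$ groups. Let $[a,b]$ be the group of largest $\alpha$-weight, and set $N=1$ and $Q=P[0,a]$.

A \emph{shortcut} to $i\in[a,b]$ is a walk $W$ from $v_a$ to $v_i$ with $m(W)\le6\gamma/N$ and $w(W)\le w(P[a,i])-3$. Let $i$ be the first index with a shortcut, or $b+1$ if there is none. Note that $i>a$. If $[a,i-1]$ carries at least half the weight of $[a,b]$, set $b=i-1$ and stop.

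Otherwise, split $[i,b]$ into at most two intervals whose subpaths each have $m\le\gamma/(2N)$. Let $[a',b']$ be the heavier one. Append the shortcut and then $P[i,a']$ to $Q$, replace $[a,b]$ by $[a',b']$, and double $N$. The difference $m(Q)-m(P[0,a])$ grows by at most $6\gamma/N$, for the old value of $N$. The weight drops by a factor of at most $4$, while $g$ grows by a factor of at least $\ee^3>8$. So the invariants are preserved.

Since $g\le\ee^{w(P)}$, we stop after at most $nw_{\max}$ steps. Removing cycles from $Q$ then gives (i) and (ii). No index in the final interval has a shortcut.

\emph{The order.}
Let $\ell_N=w+Nm/\gamma$, so that $\ell\le\ell_N\le N\ell$. Define
\[
d(y)=\min\{\ell_N(W): W\text{ is a walk from $v_a$ to $y$ with }m(W)\le5\gamma/N\},
\]
with $d(y)=\infty$ if there is no such walk. Order $V$ by $d$, breaking ties by a fixed rule. This order depends only on the vertex $v_a$ and the integer $\log_2N\le nw_{\max}$. It can be found by a shortest-path computation on pairs (vertex, value of $m$). Let $\mathcal O$ consist of all these orders.

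For $i\in[a,b]$, let $t_i=\ell_N(P[a,i])\le w(P[a,i])+1$. Consider a walk $W$ from $v_a$ to $v_i$ with $m(W)\le6\gamma/N$ and $\ell_N(W)\le t_i$. It is not a shortcut, so
\begin{equation}\label{eq:noshort}
w(W)>t_i-4,\qquad\text{and hence}\qquad m(W)<4\gamma/N.
\end{equation}
In particular, $x_i:=t_i-d(v_i)$ lies in $[0,4]$. We claim that
\begin{equation}\label{eq:lip}
|d(y)-d(v_i)|\le\ell_N(W')\quad\text{for every walk $W'$ from $v_i$ to $y$ with }m(W')\le\gamma/N.
\end{equation}
By~\eqref{eq:noshort}, a walk attaining $d(v_i)$ can be extended by $W'$ within the limit $5\gamma/N$. So $d(y)\le d(v_i)+\ell_N(W')$. Conversely, suppose that $d(y)+\ell_N(W')<d(v_i)$. A walk attaining $d(y)$, followed by $W'$ in reverse, satisfies the assumptions of~\eqref{eq:noshort}. It therefore has $m<4\gamma/N$, contradicting the definition of $d(v_i)$. This proves~\eqref{eq:lip}. Applying it to subpaths of $P[a,b]$ shows that $x_i$ is non-decreasing in $i$.

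\emph{Alignment.}
The trees in (iii) have total $\ell_N$-length at most $N$. Start with one class for each tree, and merge two classes as long as their combined $\ell_N$-length is at most $1$. At the end any two classes have combined $\ell_N$-length greater than $1$, so there are at most $2N$ classes. A class with one tree is aligned. Consider any other class $J$, and write $z_i=\ell_N(F_i)$, so that $\sum_{i\in J}z_i\le1$. By~\eqref{eq:lip}, the values of $d$ on $F_i$ lie within $z_i$ of $d(v_i)$.

Cut the gap between two consecutive members of $J$ if $d(v_i)+z_i<d(v_{i'})-z_{i'}$ for all $i\in J$ before the gap and all $i'\in J$ after it. The resulting blocks have the first property of alignment. Each uncut gap lies in an interval $[i,i']$ with $i,i'\in J$ and
\[
t_{i'}-t_i\le(x_{i'}-x_i)+z_i+z_{i'}.
\]
Take a minimal collection of these intervals that covers all uncut gaps. No gap lies in three of them, and no two share a left endpoint or a right endpoint. Their total $\ell_N$-length is therefore at most $2\cdot4+2\sum_iz_i\le10$. This gives the second property.
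\end{proof}

\subsection{Three Dynamic Programs}

In \emph{rooted orienteering}, we are given a graph with non-negative edge lengths and vertex rewards, a start vertex, and a length bound. The goal is a walk from the start vertex, within the bound, that maximizes the reward of the distinct vertices visited. On undirected graphs this problem has a polynomial-time $3$-approximation~\cite{FS}.

Fix an order in $\mathcal O$. For each vertex $y$, each non-empty interval $H$ of the order, and each multiple $z$ of $1/n$ in $[0,11]$, run this algorithm from $y$ with lengths $\ell$ and bound $2z$, counting only rewards in $H$. We call the resulting walk an \emph{excursion} with \emph{anchor} $y$, and write $\rho(y,H,z)$ for its reward in $H$.

A \emph{chain} along a walk is a sequence of excursions $(y_h,H_h,z_h)$ whose anchors occur in order on the walk, with $H_1\prec H_2\prec\cdots$ and $\sum_hz_h\le11$. Its \emph{reward} is $\sum_h\rho(y_h,H_h,z_h)$, and this sum counts no vertex twice. The excursions of a chain have $w\le22$ and $m\le22\gamma$ in total.

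Every aligned family gives a chain along $P$. For a block $J_h$, take the union of its trees with $P[\min J_h,\max J_h]$. This subgraph is connected; let $z_h$ be its length. Let $y_h=v_{\min J_h}$, and let $H_h$ be the smallest interval that contains the trees of the block. If the trees have total length at most $1$, then $\sum_hz_h\le11$. A walk of length $2z_h$ from $y_h$ visits the whole subgraph, so
\begin{equation}\label{eq:chain}
\rho(y_h,H_h,z_h)\ge\frac13\sum_{i\in J_h}r(F_i).
\end{equation}

Each of the next three lemmas computes a plan from a given vertex $v$, together with a \emph{certified value}, meaning a lower bound on its expected reward. In each, $P$ ranges over paths from $v$ with $m(P)\le c$.\footnote{The objectives are sums of products of non-negative numbers. We evaluate them with polynomially many bits, rounding down. The resulting loss is absorbed in the constants.}

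\begin{lemma}\label{lem:direct}
In polynomial time one can compute a fixed sequence of calls with budget $c+34\gamma$ whose certified value is at least $\Omega(\gamma)\max_P\Direct(P)$ and at least $\Omega(1)\,\Phi(\{v\})$.
\end{lemma}

\begin{proof}
Consider an order in $\mathcal O$, a walk from $v$ with at most $2n$ edges and $m\le c+12\gamma$, and a chain along the walk. We maximize
\[
\sum_h\ee^{-w(\text{walk up to }y_h)}\,\rho(y_h,H_h,z_h).
\]
This is a dynamic program of polynomial size. The state records the current vertex, the number of edges and the value of $m$ so far, the end of the last interval used, and the sum of the $z_h$. A transition either appends an excursion and gains its reward, or traverses an edge $e$ and multiplies all later gains by $\ee^{-w_e}$.

The plan calls the edges of the walk, and inserts each excursion at its anchor. By considering only default outcomes, we see that with budget $c+34\gamma$ it earns at least $\ee^{-22}$ times the objective. We certify this value.

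The single excursion $(v,V,1)$ has objective at least $\Phi(\{v\})/3$. Now fix $P$ and a fringe attaining $\Direct(P)$. Apply Lemma~\ref{lem:order} with $\alpha_i=\sigma_ir(F_i)$. Among the aligned families that partition $F_a,\dots,F_b$, choose the one of largest $\alpha$-weight. Use its chain along the walk formed by $Q$ and $P[a,b]$. The anchor of a block has discount at least $g\sigma_i$ for every $i$ in the block. By~\eqref{eq:chain}, the objective is at least
\[
\frac{g}{6N}\sum_{i=a}^b\alpha_i\ge\frac\gamma{36}\Direct(P).\qedhere
\]
\end{proof}

The second program explores a fringe only after a jump. Define
\[
\pi_i=\sigma_{i-1}\sum_{x\le c_i}p_{e_i}(x),\qquad \Defer(P,c)=\sum_{i=1}^L\pi_i\,\Phi(\{v_0,\dots,v_{i-1}\}).
\]

\begin{lemma}\label{lem:defer}
In polynomial time one can compute a plan with budget $c+34\gamma$ and certified value $\Omega(\gamma)\max_P\Defer(P,c)$.
\end{lemma}

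\begin{proof}
The plan follows a walk with at most $2n$ edges and keeps a \emph{current chain}, whose excursions it does not yet call. At each vertex of the walk it may first discard the current chain, and may then append excursions anchored there. If the first outcome other than a default is a jump, and the total cost is then at most $c+12\gamma$, it calls the excursions of the current chain. In all other cases it stops.

The objective is the expected reward of the current chain at such a jump, counting zero if there is none. With budget $c+34\gamma$, the plan earns at least $\ee^{-22}$ times the objective. To optimize it, add the reward of the current chain to the state used in Lemma~\ref{lem:direct}. Round this reward down to a power of $1+1/n$, or to zero, after each excursion. A chain has at most $n$ excursions, so this loses a factor of at most $\ee$ and leaves polynomially many states.

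It remains to exhibit a good solution. Fix $P$ with $\Defer(P,c)>0$. Let $\Phi_i=\Phi(\{v_0,\dots,v_i\})$, with $\Phi_{-1}=0$. Set $i_0=-1$, and let $i_h$ be the first index with $\Phi_{i_h}>2\Phi_{i_{h-1}}$. This defines $i_1,\dots,i_q$ for some $q$; set $i_{q+1}=L$. For $h\in[q]$, let
\[
S_h=\{v_i:i_{h-1}<i\le i_h\},\qquad \Pi_h=\sum_{i_h<i\le i_{h+1}}\pi_i.
\]
Subadditivity gives $\Phi(S_h)\ge\Phi_{i_h}/2$. Also $\Phi_{i-1}\le2\Phi_{i_h}$ for $i\le i_{h+1}$, and $\Phi_{i-1}=0$ for $i\le i_1$. Hence $\Defer(P,c)\le4\sum_h\Pi_h\Phi(S_h)$. Keep either the even or the odd values of $h$, whichever contribute more to this sum.

For each kept $h$, fix a fringe attaining $\Phi(S_h)$, with components $F_i\ni v_i$. Set $\alpha_i=\Pi_h\,r(F_i)$ for $v_i\in S_h$, and set all other weights to zero. Then $\sum_i\alpha_i\ge\Defer(P,c)/8$. Apply Lemma~\ref{lem:order}, and use the walk formed by $Q$ and $P[a,L]$.

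For each kept $h$, consider the components of its fringe with indices in $[a,b]$, if there are any. Partition them into at most $2N$ aligned families, and take the chain of the family of largest reward. Build this chain while passing through $S_h$, and hold it during the edges $e_i$ with $i_h<i\le i_{h+1}$. The next chain starts only after $v_{i_{h+1}}$, so the chains do not conflict. These edges come after $v_a$. By Lemma~\ref{lem:order}(i), every jump counted in $\Pi_h$ leaves the total cost at most $c+12\gamma$, and its probability is now multiplied by $g$. By~\eqref{eq:chain}, the objective is at least
\[
\frac g{6N}\sum_{i=a}^b\alpha_i\ge\frac\gamma{288}\Defer(P,c).\qedhere
\]
\end{proof}

The third program starts a new plan after a jump. Suppose that for each vertex $y$ and budget $c'$ we have a plan from $y$ with budget $c'+\Delta$ and certified value $U(y,c')$, non-decreasing in $c'$. Define
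\[
\Restart_U(P,c)=\sum_{i=1}^L\sigma_{i-1}\sum_{x\le c_i}p_{e_i}(x)\,\max_{h\le i}U(v_h,c_i-x).
\]

\begin{lemma}\label{lem:restart}
In polynomial time one can compute a plan with budget $c+\Delta+\gamma$ and certified value $\Omega(\gamma)\max_P\Restart_U(P,c)$.
\end{lemma}

\begin{proof}
Fix a multiple $\hat c$ of $\gamma$ in $[0,2]$. The plan follows a walk with at most $n$ edges and $m\le c$, until the first outcome that is not a default. Suppose that this is a jump, and that the part of $c$ left after it is non-negative and lies in $(\hat c-\gamma,\hat c]$. The plan then picks the visited vertex $y$ maximizing $U(y,\hat c)$, and runs the plan for $(y,\hat c)$. Otherwise it stops.

A budget of $c+\Delta+\gamma$ suffices. We certify the expectation of $U(y,\hat c)$, counting zero when there is no restart. The best walk is found by a dynamic program whose state records the current vertex, the number of edges, the value of $m$, and the best vertex so far. For any $P$, the terms of $\Restart_U(P,c)$ are divided among at most $3/\gamma$ values of $\hat c$. Since $U$ is monotone, the best $\hat c$ gives the claimed value.
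\end{proof}

\subsection{The Algorithm and Its Analysis}

For every $\lambda\in\Lambda$, the algorithm fills a table of plans for $I_\lambda$, with certified values $U_j(v,c)$.
\begin{enumerate}[itemsep=0pt]
\item For $j=0$, it uses the plan of Lemma~\ref{lem:direct}.
\item For $j=1,\dots,k$, it takes the best of three plans: the entry for $(j-1,v,c)$, the plan of Lemma~\ref{lem:defer}, and the plan of Lemma~\ref{lem:restart} with $U=U_{j-1}$.
\item After each level $j$, it replaces each entry by the best entry for the same vertex and a budget that is no larger. This makes $U_j(v,c)$ non-decreasing in $c$.
\end{enumerate}
The plan for $(j,v,c)$ has budget $c+(34+j)\gamma$. Plans refer to earlier entries by pointers, so the table has polynomial size and every execution has polynomial length.

\begin{lemma}\label{lem:table}
There is an absolute constant $C$ such that, for all $j\le k$, all $c$, and all $S\ne\emptyset$,
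\[
\opt_j(S,c)\le(C/\gamma)^{j+2}\Bigl(\Phi(S)+\max_{v\in S}U_j(v,c)\Bigr).
\]
\end{lemma}

\begin{proof}
For $j=0$, combine~\eqref{eq:zero} with Lemma~\ref{lem:direct}. Let $j\ge1$, and let $P$ start at $v_0\in S$ with $m(P)\le c$. For every $c'\ge0$, subadditivity and Lemma~\ref{lem:direct} give
\[
\Phi(\{v_0,\dots,v_i\})\le\Phi(\{v_0,\dots,v_{i-1}\})+O(1)\,U_{j-1}(v_i,c').
\]
Apply the induction hypothesis and this bound to each term of $\Jump_j(P,c)$. Together with Lemmas~\ref{lem:defer} and~\ref{lem:restart}, this gives
\begin{align*}
\Jump_j(P,c)&\le(C/\gamma)^{j+1}\bigl(\Defer(P,c)+O(1)\Restart_{U_{j-1}}(P,c)\bigr)\\
&\le(C/\gamma)^{j+1}\cdot O(1/\gamma)\,U_j(v_0,c).
\end{align*}
Substitute this into~\eqref{eq:step}, and bound $\opt_{j-1}(S,c)$ by the induction hypothesis. The hidden constants do not depend on $C$ or $j$, so a large enough $C$ completes the induction.
\end{proof}

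\begin{proof}[Proof of Theorems~\ref{thm:adaptive} and~\ref{thm:list}]
Let $U^\lambda$ be the entry $U_k(s,1+4\eps)$ for $I_\lambda$. The algorithm selects the $\lambda$ maximizing $U^\lambda/(\lambda+1/\delta)$; call this maximum $U^*$. The selected plan has budget $1+4\eps+(34+k)\gamma\le1+39\eps$. By Lemma~\ref{lem:from}, it yields a policy for $I$ with budget $1+39\eps+\delta$ and expected reward $\Omega(U^*)$.

By Lemma~\ref{lem:direct}, $\Phi(\{s\})=O(U^\lambda)$ in each $I_\lambda$. Lemmas~\ref{lem:to} and~\ref{lem:table} therefore give
\[
\adapt(I,1)\le O\bigl((C/\gamma)^{k+2}\bigr)\,U^*\sum_{\lambda\in\Lambda}\ee^{-\eps\lambda}(\lambda+1/\delta)=O\bigl((C/\gamma)^{k+2}\eps^{-3}\bigr)\,U^*.
\]
The last step uses that $\Lambda$ has spacing $\eps/2$ and that $\delta\ge\eps$.

For $\delta=\eps$, the budget is $1+40\eps$ and the ratio is $(1/\eps)^{O(1/\eps)}$. For $\delta=1$, we have $k=0$ and $\gamma=\eps$. The budget is then $2+39\eps$, the ratio is $O(\eps^{-5})$, and the plan is a fixed sequence of calls. Delete the calls that reach no new vertex, and follow the remaining list regardless of the outcomes. This non-adaptive policy earns at least as much. Rescaling $\eps$ proves both theorems.
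\end{proof}

\section{Minesweeper: An Application to Unreliable Networks}
\label{sec:mine}

In the minesweeper problem of~\cite{ACLL} there is no budget. Instead, probing an edge ends the process with a given probability, independently of the other edges. The problem can be solved exactly on trees, and \cite{ACLL} give an $O(\log nR)$-approximation on general graphs.

\begin{corollary}
The minesweeper problem has a polynomial-time $O(1)$-approximation on general graphs.
\end{corollary}

\begin{proof}
Give each edge cost $4$ with its termination probability, and cost $0$ otherwise. With budget $1$ or $3$, the resulting exploration problem is exactly the minesweeper problem. Apply Theorem~\ref{thm:list} with $\eps=1$.
\end{proof}

\section{Conclusion}

Stochastic graph exploration has two thresholds. Under standard complexity assumptions, an efficient constant approximation exists exactly when the budget is augmented by a factor greater than $1$. A non-adaptive one exists exactly when the factor is greater than $2$.

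The behavior near these thresholds remains open. Our adaptive algorithm loses a factor for every jump, and we do not know whether a ratio polynomial in $1/\eps$ is achievable with budget $1+\eps$. We also do not know whether the logarithmic lower bound at budget $2$ is tight.

\end{document}
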